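\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Bs}{Bs}

\title{On the derived category of the Hilbert square of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small Let $S$ be a minimal smooth projective
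complex surface which has a smooth canonical divisor. We show that the
derived category of the Hilbert scheme $S^{[2]}$ has no nontrivial
semiorthogonal decomposition. The same holds for $S\times T$, where $T$ is
any minimal surface with $p_g(T)>0$. For $S^{[2]}$ this was known when the
paracanonical system of $S$ has no base point. Here the canonical base locus
of the fourfold may be a surface or a divisor. For $S^{[n]}$ with $n\ge3$ we
obtain only a partial result: in every decomposition, one component is
supported in codimension at least two.}

\section{Introduction}

Let $S$ be a smooth projective surface over $\C$ and let $S^{[n]}$ be the
Hilbert scheme of its subschemes of length $n$, a smooth projective variety
of dimension $2n$. For a smooth projective variety $X$ we write $\omega_X$
for the canonical bundle, $\Bs|K_X|$ for its base locus, and $\D(X)$ for the
bounded derived category of coherent sheaves. A \emph{semiorthogonal
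decomposition} $\D(X)=\langle\cA,\cB\rangle$ is a pair of strictly full
triangulated subcategories which together generate $\D(X)$ and satisfy
$\Hom(\cB,\cA)=0$. The category $\D(X)$ is \emph{indecomposable} if every
such pair has $\cA=0$ or $\cB=0$.

Minimal surfaces with $p_g>0$ have indecomposable derived categories
\cite{Pi2}. We ask whether this property passes to their Hilbert schemes and
to their products. Our main result is the following.

\begin{theorem}\label{th:main}
Let $S$ be a minimal surface such that $|K_S|$ contains a smooth divisor,
not necessarily connected. Then

i) $\D(S^{[2]})$ is indecomposable;

ii) $\D(S\times Y)$ is indecomposable for every smooth projective variety
$Y$ such that $K_Y$ is nef, $\HH^0(Y,\omega_Y)\neq0$ and
$\dim\Bs|K_Y|\le1$.
\end{theorem}

Kawatani and Okawa \cite{KO} proved that one of the two components of a
decomposition of $\D(X)$ is supported on $\Bs|K_X|$, and Lin \cite{Lin}
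replaced this set by the paracanonical base locus. These results give the
indecomposability of $\D(S^{[n]})$ when $\omega_S$ is globally generated
(Bastianelli, Belmans, Okawa and Ricolfi \cite{BBOR}) and, more generally,
when the paracanonical base locus of $S$ is empty (Caucci \cite{Ca}).
Products with a factor which is finite over an abelian variety are treated
by Pirozhkov in \cite{Pi1}, and Hilbert schemes of curves by Lin and Jiang
in \cite{Lin,JL}. For the surfaces themselves, the irregular case is due to
Okawa \cite{Ok}. The case $p_g>0$ comes from Pirozhkov's study of admissible
subcategories supported on curves \cite{Pi2}, which applies to base loci of
dimension at most one. For recent work in dimensions three and four, see
\cite{CN,WZ}.

\begin{cor}
Let $S$ be as in Theorem \ref{th:main}. Then $\D(S\times T)$ is
indecomposable for every minimal surface $T$ with $p_g(T)>0$.
\end{cor}

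This is ii) for $Y=T$. No condition is placed on the singularities of the
canonical divisors of $T$.

\begin{cor}
Let $S$ be a surface with a smooth canonical divisor. Then $\D(S^{[2]})$ is
indecomposable if and only if $S$ is minimal.
\end{cor}

Indeed, if $\ell$ is a $(-1)$-curve, then $\cO_\ell\boxtimes\cO_\ell$ is an
exceptional object of the $\mathfrak S_2$-equivariant derived category of
$S\times S$. By \cite{BKR,Ha} this category is equivalent to $\D(S^{[2]})$.

The theorem applies for instance to a general hypersurface of degree $10$ in
$\PP(1,1,2,5)$, whose canonical pencil has one simple base point. It also
applies to a general complete intersection of two sextics in
$\PP(1,2,2,3,3)$, whose only canonical divisor is a smooth curve of genus
two. Both surfaces are regular, and the canonical base locus of $S^{[2]}$
has dimension two in the first case and three in the second.

We do not decide the question for $n\ge3$, nor for the Hilbert square of a
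surface all of whose canonical divisors are singular. For arbitrary $n$ we
prove the following.

\begin{theorem}\label{th:n}
Let $S$ be as in Theorem \ref{th:main} and let $n\ge2$. In every
semiorthogonal decomposition of $\D(S^{[n]})$, one component is supported on
the set of subschemes whose part supported on $\Bs|K_S|$ has length at least
two.
\end{theorem}

This set has codimension at least two, since the subschemes of length $l$
supported on a given curve form a family of dimension $l$.

Here is the difficulty in the case $X=S\times S$. Let $C$ be a smooth
canonical divisor. One component of the decomposition, say $\cA$, is
supported on $(C\times S)\cup(S\times C)$. On a surface, one excludes a
component supported on $C$ by twisting it by line bundles of degree zero
defined near $C$. Such a line bundle gives one near $C\times S$, but in
general none near the union. We therefore show first that the projection
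onto $\cA$ preserves the complexes supported on a single slice
$C\times\{y\}$, $y\notin C$; the twisting can then be done near that slice.
To this end we restrict a projected complex to another fibre
$S\times\{y'\}$. The restriction is a direct summand of a complex coming
from the smooth curve $C$, and a trace computation shows that it is zero.
For Hilbert schemes, the passage from $S\times S^{[n-1]}$ to $S^{[n]}$ is
made through the open part $U$ of the incidence variety on which the added
point is isolated:
\[
\begin{CD}
U @>>> S\times S^{[n-1]}\\
@V{u}VV\\
S^{[n]}.
\end{CD}
\]

\section{Preliminaries}

\emph{Notation.} Varieties are smooth, connected and defined over $\C$, and
points are closed. All functors are derived. Neighbourhoods are open in the
classical topology, unless we call them Zariski open. For a complex manifold
$\Omega$ and $\lambda\in\HH^1(\Omega,\cO)$, we denote by $e^\lambda$ the
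line bundle associated with $\lambda$ by $\exp:\cO\to\cO^*$. In this section
$X$ is a projective variety with a decomposition
$\D(X)=\langle\cA,\cB\rangle$.

\subsection{Semiorthogonal decompositions}

Every $E\in\D(X)$ lies in a functorial triangle
\begin{equation}\label{eq:tri}
B_E\longrightarrow E\longrightarrow A_E\stackrel{\delta}{\longrightarrow}
B_E[1],\qquad A_E\in\cA,\quad B_E\in\cB.
\end{equation}
We have $\Hom(A_E,A)=\Hom(E,A)$ for $A\in\cA$, and $\Hom(B,B_E)=\Hom(B,E)$
for $B\in\cB$. The two components are each other's orthogonals, so they are
closed under direct summands. They are also admissible \cite{BK,BV}. In
particular $\cB$ is the first component of the decomposition
$\langle\cB,{}^\perp\cB\rangle$.

By a \emph{generator} of a triangulated category we mean an object from
which all others are obtained by shifts, cones and direct summands. The
category $\D(X)$ has a generator $G$ \cite{BV}, and then $A_G$ and $B_G$
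generate $\cA$ and $\cB$. Hence the union $\Supp\cA$ of the supports of the
objects of $\cA$ is closed, as is $\Supp\cB$. By \eqref{eq:tri} these two
sets cover $X$. If $\cO_z\in\cB$ then $z\notin\Supp\cA$, and if
$\cO_z\in\cA$ then $z\notin\Supp\cB$.

Serre duality gives
\begin{equation}\label{eq:serre}
\Hom(A,B\otimes\omega_X[k])=0\qquad\text{for }A\in\cA,\ B\in\cB,\ k\in\Z.
\end{equation}

\begin{lemma}\label{lem:off}
For $E\in\D(X)$ and $k\in\Z$, every morphism
$\theta:A_E\to A_E\otimes\omega_X[k]$ restricts to zero in
$\D(X\setminus\Supp E)$.
\end{lemma}

\begin{proof}
By \eqref{eq:serre}, the composition of $\theta$ with
$\delta\otimes\omega_X[k]$ is zero. The morphism $\delta$ is an isomorphism
on $X\setminus\Supp E$.
\end{proof}

\subsection{Complexes with support}\label{sec:supp}

Let $W\subset X$ be Zariski closed, and let $\D_W(X)\subset\D(X)$ be the
subcategory of complexes whose cohomology is supported on $W$. It has a
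generator (\cite{Ro}, Theorem 6.8). If $W$ is the disjoint union of closed
sets $W_1$ and $W_2$, each object of $\D_W(X)$ is the direct sum of an
object of $\D_{W_1}(X)$ and an object of $\D_{W_2}(X)$.

By GAGA, $\D(X)$ is equivalent to the derived category of complexes of
analytic sheaves with bounded coherent cohomology. Let $\Omega$ be a
neighbourhood of $W$, Zariski open or not. Restriction and extension by zero
identify $\D_W(X)$ with the analogous category on $\Omega$. Morphisms from
or to an object of $\D_W(X)$ may be computed on $\Omega$. In particular,
every line bundle on $\Omega$ acts on $\D_W(X)$ by tensor product.

\subsection{The Atiyah class}\label{sec:at}

For an object $E$ of $\D(V)$, where $V$ is any variety, let
$\at_E:E\to E\otimes\Omega^1_V[1]$ be the Atiyah class and
$\at_E^2:E\to E\otimes\Omega^2_V[2]$ its square. We use the following
properties (\cite{BF}; \cite{HL}, \S10.1).

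a) The Atiyah class commutes with all morphisms of $\D(V)$.

b) For a morphism $f:V'\to V$, the map $f^*\Omega^1_V\to\Omega^1_{V'}$ sends
$f^*\at_E$ to $\at_{f^*E}$.

c) If $V$ is projective, the traces of $\at_E$ and $\at_E^2$ are
$c_1(E)\in\HH^1(\Omega^1_V)$ and $\ch_2(E)\in\HH^2(\Omega^2_V)$, up to
nonzero universal constants.

\subsection{Twisted canonical sections}

The method of this subsection is known. The case $W=X$ of the next
proposition is due to Kawatani--Okawa \cite{KO} and Lin \cite{Lin}. The idea
of twisting by line bundles defined only near the support is Pirozhkov's
\cite{Pi2}. We need a version in which $W$ does not have to contain
$\Supp\cA$, so we give the proof.

\begin{prop}\label{prop:twist}
Let $W\subset X$ be a Zariski closed subset such that $A_E\in\D_W(X)$ for
all $E\in\D_W(X)$. Let $\Omega$ be a neighbourhood of $W$, let
$\lambda\in\HH^1(\Omega,\cO)$, and let $s$ be a section of
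$\omega_X\otimes e^\lambda$ on $\Omega$. If $z\in W$ and $s(z)\ne0$, then
$\cO_z$ belongs to $\cA$ or to $\cB$. If moreover $\Supp\cA\neq X$, then
$z\notin\Supp\cA$.
\end{prop}

The hypothesis on $W$ holds automatically when $W\supset\Supp\cA$.

\begin{proof}
Put $\cA_W=\cA\cap\D_W(X)$. By hypothesis, the projection $G'$ onto $\cA$ of
a generator of $\D_W(X)$ is a generator of $\cA_W$. The bundles
$e^{t\lambda}$, $t\in\C$, form a line bundle on $\Omega\times\C$. As $W$ is
compact, Grauert's theorem shows that the complexes
$\mathrm{R}\Hom(B_G,G'\otimes e^{t\lambda})$ are the derived fibres of a
complex on $\C$ with bounded coherent cohomology. The fibre at $t=0$
vanishes, hence so do the fibres for small $t$. For these $t$ we get
$G'\otimes e^{t\lambda}\in\cA$, and therefore
\[
\cA_W\otimes e^{t\lambda}\subset\cA_W .
\]
The set of $t$ for which this inclusion holds is stable under addition and
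contains a neighbourhood of $0$. It is thus all of $\C$.

Let $B\to\cO_z\to A\stackrel{\delta}{\to}B[1]$ be the triangle
\eqref{eq:tri} of $\cO_z$. We have $A\in\cA_W$, so
$A\otimes e^{-\lambda}\in\cA$. By \eqref{eq:serre} the composition
\[
A\otimes e^{-\lambda}\otimes\omega_X^{-1}\stackrel{s}{\longrightarrow}
A\stackrel{\delta}{\longrightarrow}B[1]
\]
is zero. Hence $\delta=0$ on the open set where $s\neq0$, and on this set
$\cO_z\simeq A\oplus B$. So $A$ or $B$ vanishes near $z$. In the first case
$\Hom(A,A)=\Hom(\cO_z,A)=0$, so $\cO_z\in\cB$. In the second case
$\Hom(B,B)=\Hom(B,\cO_z)=0$, so $\cO_z\in\cA$.

If $\Supp\cA\ne X$, then $\Supp\cB=X$, and this excludes $\cO_z\in\cA$.
\end{proof}

\begin{cor}[\cite{KO}]\label{cor:ko}
If $\HH^0(X,\omega_X)\neq0$, then $\cA$ or $\cB$ is supported on
$\Bs|K_X|$.
\end{cor}

\begin{proof}
Take $W=\Omega=X$ and $\lambda=0$. By the first assertion of the
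proposition, one component has support different from $X$. It is the first
component of a decomposition, and the second assertion applies to it.
\end{proof}

\begin{lemma}[cf.\ \cite{Pi2}]\label{lem:curve}
Let $Y$ be a projective variety, $Z\subset Y$ a Zariski closed subset of
dimension at most one, and $P\subset Z$ a finite set. Suppose that
$K_Y\cdot Z_i\ge0$ for every irreducible curve $Z_i\subset Z$. Then there
are a neighbourhood $N$ of $Z$, a class $\lambda\in\HH^1(N,\cO)$ and a
section of $\omega_Y\otimes e^\lambda$ on $N$ which has no zero in $P$.
\end{lemma}

\begin{proof}
On each $Z_i$ choose $K_Y\cdot Z_i$ distinct smooth points of $Z$ outside
$P$. Through each of them choose a small closed ball of complex codimension
one which meets $Z$ transversally and at this point only. Let $N$ be a
neighbourhood of $Z$ which deformation retracts onto $Z$ and avoids the
boundaries of these balls. The balls cut out an effective divisor $\Theta$
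on $N$, disjoint from $P$.

The bundle $\cO(\Theta)\otimes\omega_Y^{-1}$ has degree zero on each $Z_i$,
so its first Chern class vanishes in $\HH^2(N,\Z)=\HH^2(Z,\Z)$. By the
exponential sequence it has the form $e^\lambda$. The canonical section of
$\cO(\Theta)$ is the required section.
\end{proof}

\section{The geometry of the slices}\label{sec:geom}

From now on $S$ is minimal and $\sigma$ is a nonzero $2$-form on $S$ whose
divisor $C$ is smooth. Then $K_S$ is nef, so Lemma \ref{lem:curve} applies
to $C\subset S$. We fix an ample line bundle $H$ on $S$. We treat two cases
together.

\smallskip
\emph{The product case.} Here $Y$ is a projective variety of dimension $m$
with a nonzero $m$-form $\rho'$. We put $X=U=S\times Y$ and $u=\id$.

\smallskip
\emph{The Hilbert case.} Here $X=S^{[n]}$ with $n\ge2$, $Y=S^{[n-1]}$ and
$m=2n-2$. The Zariski open set $U\subset S\times Y$ consists of the pairs
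$(x,y)$ with $x\notin y$, and $u:U\to X$ is given by $u(x,y)=x\sqcup y$.
This map is \'etale, because the deformations of a disjoint union are the
pairs of deformations of its two parts.

We recall some standard facts (cf.\ \cite{Be}, \S6). Let
$\Xi\subset S^{[n]}\times S$ be the universal subscheme, with projections
$p_1$ and $p_2$. The map $p_1$ is finite and flat. For a line bundle $L$ on
an open set $N\subset S$, the norm of $p_2^*L$ is a line bundle $L_{(n)}$ on
the open set $N^{[n]}$ of subschemes supported in $N$. A section $s$ of $L$
has a norm $s_{(n)}$, which vanishes exactly at the subschemes meeting the
zero set of $s$. The norm is multiplicative, and
\begin{equation}\label{eq:norm}
(\omega_S)_{(n)}\simeq\omega_{S^{[n]}},\qquad
(e^\lambda)_{(n)}\simeq e^{\mathrm{Tr}(p_2^*\lambda)} .
\end{equation}
The form $\sigma$ induces a $2$-form $\varpi_n$ on $S^{[n]}$, which on
reduced subschemes is the sum of $n$ copies of $\sigma$. The top form
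$\varpi_n^n/n!$ corresponds to $\sigma_{(n)}$ under \eqref{eq:norm}. In the
Hilbert case we take $\rho'=\varpi_{n-1}^{n-1}/(n-1)!$.

\smallskip
In both cases let $Y^\circ\subset Y$ be the set where $\rho'$ does not
vanish. In the Hilbert case it is the set of subschemes disjoint from $C$.
Thus $C\times Y^\circ\subset U$, and for $y\in Y^\circ$ we can define the
\emph{slice}
\[
W_y=u(C\times\{y\})\subset X .
\]
We also define a Zariski closed set $R\subset X$. In the product case
$R=S\times(Y\setminus Y^\circ)$. In the Hilbert case $R$ is the set of
subschemes whose part supported on $C$ has length at least two. Pullbacks
from $S$ and from $Y$ to $U$ are omitted from the notation.

\begin{prop}\label{prop:geom}
There are forms $\rho\in\HH^0(X,\omega_X)$, $\tau\in\HH^0(X,\Omega^m_X)$,
$\tau'\in\HH^0(Y,\Omega_Y^{m-2})$ and a line bundle $\cH$ on $X$ such that:

i) $u^*\rho=\sigma\wedge\rho'$ and $u^*\tau=\rho'+\sigma\wedge\tau'$;

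ii) $u^*\cH$ restricts to $H$ on each fibre of $U\to Y$;

iii) the zero set of $\rho$ is the disjoint union of $R$ and of the slices
$W_y$, $y\in Y^\circ$;

iv) for each $y\in Y^\circ$ there are neighbourhoods $N_0$ of $C$ and $V$ of
$y$ such that $N_0\times V\subset U$ and $u$ is an open embedding on
$N_0\times V$.
\end{prop}

\begin{proof}
In the product case take $\rho=\sigma\wedge\rho'$, $\tau=\rho'$, $\tau'=0$
and $\cH=H\boxtimes\cO_Y$. All four assertions are then immediate.

In the Hilbert case take
\[
\rho=\frac{\varpi_n^{n}}{n!},\qquad
\tau=\frac{\varpi_n^{n-1}}{(n-1)!},\qquad
\tau'=\frac{\varpi_{n-1}^{n-2}}{(n-2)!},\qquad \cH=H_{(n)}.
\]
Assertion i) follows from $u^*\varpi_n=\sigma+\varpi_{n-1}$ and
$\sigma\wedge\sigma=0$. Over $U$ the universal subscheme is a disjoint
union, so $u^*\cH=H\boxtimes H_{(n-1)}$, which gives ii).

The form $\rho$ vanishes at the subschemes which meet $C$. If the part of
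such a subscheme supported on $C$ has length one, the subscheme can be
written uniquely as $x\sqcup y$ with $x\in C$ and $y\in Y^\circ$. Otherwise
it lies in $R$. This is iii). For iv), choose disjoint neighbourhoods $N_0$
of $C$ and $N_1$ of the support of $y$, and put $V=N_1^{[n-1]}$.
\end{proof}

\section{The trace argument}\label{sec:trace}

This section gives a criterion for a complex on $S$ to vanish. It is the
only place where we use that $C$ is smooth. Let
$h=c_1(H)\in\HH^1(S,\Omega^1_S)$.

\begin{prop}\label{prop:trace}
Let $M\in\D(S)$. Suppose that the three morphisms
\[
\sigma:M\to M\otimes\omega_S,\qquad
h\wedge\at_M:M\to M\otimes\omega_S[2],\qquad
\at_M^2:M\to M\otimes\omega_S[2]
\]
are zero. Then $M=0$.
\end{prop}

Traces taken on $M$ itself would only give alternating sums over its
cohomology sheaves. The next lemma allows us to avoid the signs.

\begin{lemma}\label{lem:split}
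If $M\neq0$ and $\sigma:M\to M\otimes\omega_S$ is zero, then $M$ has a
direct summand $F[k]$, where $F$ is a nonzero coherent sheaf supported on
$C$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $j:C\to S$ be the inclusion. The object $j_*j^*M$ is the cone of
$\sigma:M\otimes\omega_S^{-1}\to M$. This morphism is zero, so $M$ is a
direct summand of $j_*j^*M$. Each component of $C$ is a smooth curve, so
$j^*M$ is the direct sum of its shifted cohomology sheaves. Hence $j_*j^*M$
is a finite direct sum of shifts of indecomposable sheaves supported on $C$.
By the Krull--Schmidt property of $\D(S)$, the object $M$ is the sum of some
of them.
\end{proof}

\begin{proof}[Proof of the proposition]
Suppose that $M\ne0$, and let $F$ be given by the lemma. By property a) of
\S\ref{sec:at}, we have $h\wedge\at_F=0$ and $\at_F^2=0$. Taking traces
gives
\[
H\cdot c_1(F)=0,\qquad \ch_2(F)=0 .
\]
Since $F$ is a torsion sheaf, $c_1(F)$ is the sum of the curves in its
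support, with positive multiplicities. As $H$ is ample, $F$ has finite
support. Its length is then $\int_S\ch_2(F)=0$, a contradiction.
\end{proof}

\section{Projections of complexes supported on a slice}\label{sec:local}

We are in one of the two cases of Section \ref{sec:geom}. Let
$\D(X)=\langle\cA,\cB\rangle$ be a decomposition with
$\Supp\cA\subset\Bs|K_X|$. We now check that the slices satisfy the
hypothesis of Proposition \ref{prop:twist}.

\begin{prop}\label{prop:local}
If $y\in Y^\circ$ and $E\in\D_{W_y}(X)$, then $A_E\in\D_{W_y}(X)$.
\end{prop}

This is a consequence of the following lemma.

\begin{lemma}\label{lem:slice}
Let $y\in Y^\circ$ and $E\in\D(X)$. If $\Supp E$ does not meet $W_y$, then
neither does $\Supp A_E$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Write $A=A_E$. There are three steps.

\smallskip
1) Consider the morphisms
\begin{gather*}
\theta_0=\rho:A\to A\otimes\omega_X,\\
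\theta_1=\tau\wedge c_1(\cH)\wedge\at_A:A\to A\otimes\omega_X[2],\qquad
\theta_2=\tau\wedge\at_A^2:A\to A\otimes\omega_X[2].
\end{gather*}
(They come from the Hochschild homology of $X$, whose behaviour under
decompositions is studied in \cite{Ku}.) By Lemma \ref{lem:off}, all three
are zero on $X\setminus\Supp E$.

Let $S'$ be the set of points $x\in S$ such that $(x,y)\in U$ and
$u(x,y)\notin\Supp E$. It is Zariski open and contains $C$. Define
$\iota:S'\to X$ by $\iota(x)=u(x,y)$, and put $M=\iota^*A$. Since $\iota$
takes values in $X\setminus\Supp E$, we have
\begin{equation}\label{eq:zero}
\iota^*\theta_0=0,\qquad\iota^*\theta_1=0,\qquad\iota^*\theta_2=0.
\end{equation}

\smallskip
2) We compute these three morphisms. As $u$ is \'etale,
\[
\iota^*\Omega^1_X=\Omega^1_{S'}\oplus(T_y^*Y\otimes\cO_{S'}).
\]
Since $\rho'(y)\ne0$, the exterior product with $\rho'(y)$ identifies
$\omega_{S'}$ with $\iota^*\omega_X$. By Proposition \ref{prop:geom} i), the
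section $\iota^*\rho$ then becomes $\sigma$. Thus
\begin{equation}\label{eq:kill}
\sigma:M\to M\otimes\omega_{S'}\quad\text{is zero.}
\end{equation}

Let $r:\iota^*\Omega^2_X\to\omega_{S'}$ be the pullback of forms. The
exterior product with the top form $\rho'(y)$ kills every term containing a
covector of $Y$, so on $\iota^*\Omega^2_X$ it is equal to $r$. The exterior
product with $\sigma\wedge\tau'(y)$ is of the form $\sigma\cdot\ell$, for a
linear map $\ell:\iota^*\Omega^2_X\to\cO_{S'}$. Hence the exterior product
with $\iota^*\tau$ is
\[
r+\sigma\cdot\ell:\ \iota^*\Omega^2_X\longrightarrow\omega_{S'} .
\]
By \eqref{eq:kill}, the second term becomes zero after tensoring with $M$.
Property b) of \S\ref{sec:at} and Proposition \ref{prop:geom} ii) now give
\[
\iota^*\theta_1=h\wedge\at_M,\qquad \iota^*\theta_2=\at_M^2 .
\]

\smallskip
3) By \eqref{eq:kill}, the complex $M$ is supported on $C$. It therefore
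extends by zero to an object of $\D_C(S)$, and morphisms from this object
can be computed on $S'$ (\S\ref{sec:supp}). By \eqref{eq:zero} and step 2,
it satisfies the hypotheses of Proposition \ref{prop:trace}. So $M=0$. Since
$\Supp M=\iota^{-1}(\Supp A)$, the support of $A$ does not meet
$\iota(C)=W_y$.
\end{proof}

\begin{proof}[Proof of the proposition]
The support of $A_E$ lies in $\Bs|K_X|$, hence in the zero set of $\rho$.
For $y'\in Y^\circ$ with $y'\neq y$, the slice $W_{y'}$ does not meet
$\Supp E$. By the lemma it does not meet $\Supp A_E$ either. By Proposition
\ref{prop:geom} iii), the object $A_E$ is thus supported on the disjoint
union of the closed sets $W_y$ and $R$.

Write accordingly $A_E=A'\oplus A''$, with $A''$ supported on $R$. Then
$A''\in\cA$, and
\[
\Hom(A_E,A'')=\Hom(E,A'')=0,
\]
because $E$ and $A''$ have disjoint supports. Hence $A''=0$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:n}}

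Let $X$ be $S^{[n]}$ or $S\times Y$, and consider a semiorthogonal
decomposition of $\D(X)$. By Corollary \ref{cor:ko}, one of its components
is supported on $\Bs|K_X|$. We call it $\cA$ and work with the decomposition
$\langle\cA,{}^\perp\cA\rangle$. In particular $\Supp\cA\neq X$. The proof
has four steps.

\medskip
1) \emph{For every choice of $\sigma$ and $\rho'$ as in Section
\ref{sec:geom}, we have $\Supp\cA\subset R$.}

By Proposition \ref{prop:geom} iii), it is enough to exclude a point
$z=u(x,y)$ with $x\in C$ and $y\in Y^\circ$. Lemma \ref{lem:curve} gives a
neighbourhood $N$ of $C$, a class $\lambda\in\HH^1(N,\cO)$ and a section $s$
of $\omega_S\otimes e^\lambda$ with $s(x)\ne0$. After shrinking $N$,
Proposition \ref{prop:geom} iv) identifies $N\times V$ with a neighbourhood
$\Omega$ of $W_y$ in $X$. We pull $\lambda$ back to $\Omega$. Then
$s\wedge\rho'$ is a section of $\omega_X\otimes e^\lambda$ on $\Omega$ which
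does not vanish at $z$. By Proposition \ref{prop:local}, we may apply
Proposition \ref{prop:twist} with $W=W_y$. It gives $z\notin\Supp\cA$.

\medskip
2) \emph{Proof of Theorem \ref{th:n}.}

Let $\xi\in S^{[n]}$ be a subscheme whose part supported on $\Bs|K_S|$ has
length at most one. The smooth divisors form a nonempty Zariski open subset
of $|K_S|$. So we can choose $C$ to avoid the finitely many points of $\xi$
which are not base points. Then $\xi\notin R$, and step 1 gives
$\xi\notin\Supp\cA$.

\medskip
3) \emph{Proof of Theorem \ref{th:main} i).}

For $n=2$, the set $R$ consists of the subschemes supported on $C$. Let
$\xi\in R$. Lemma \ref{lem:curve} gives a neighbourhood $N$ of $C$ and a
section $s$ of $\omega_S\otimes e^\lambda$ on $N$ with no zero on the
support of $\xi$. The set $N^{[2]}$ is a neighbourhood of $R$. By
\eqref{eq:norm}, the norm $s_{(2)}$ is a section of
$\omega_X\otimes e^{\mathrm{Tr}(p_2^*\lambda)}$ on $N^{[2]}$, and it does
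not vanish at $\xi$. Since $R\supset\Supp\cA$, Proposition \ref{prop:twist}
applies with $W=R$ and gives $\xi\notin\Supp\cA$. Therefore $\cA=0$.

\medskip
4) \emph{Proof of Theorem \ref{th:main} ii).}

Put $Z=\Bs|K_Y|$. Step 1, applied to all nonzero forms $\rho'$, shows that
$\Supp\cA\subset S\times Z$. For $y\in Z$, Lemma \ref{lem:curve} gives a
neighbourhood $N'$ of $Z$ and a section $s'$ of
$\omega_Y\otimes e^{\lambda'}$ on $N'$ with $s'(y)\neq0$. Apply Proposition
\ref{prop:twist} to $W=S\times Z$, to $\Omega=S\times N'$ and to the section
$\sigma\wedge s'$. It shows that $(x,y)\notin\Supp\cA$ for $x\notin C$.
Hence $\Supp\cA\subset C\times Z$.

Finally let $(x,y)\in C\times Z$. Choose $N$ and $s$ for $x$ as in step 1,
and $N'$ and $s'$ for $y$ as above. Proposition \ref{prop:twist}, applied to
$W=C\times Z$, to $\Omega=N\times N'$ and to the section $s\wedge s'$, gives
$(x,y)\notin\Supp\cA$. Therefore $\cA=0$.\qed

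\begin{rem}
Lemma \ref{lem:split} is false when $C$ has a singular point $x$. The cone
of a nonzero morphism $\cO_x\to\cO_x[2]$ is annihilated by the square of the
maximal ideal, hence by $\sigma$, but it is indecomposable and its Chern
character is zero. The same obstacle appears on $S^{[n]}$ at the subschemes
containing two distinct points of $C$, where the divisor of $\rho$ is
singular. This is why our method does not go beyond Theorem \ref{th:n} when
$n\ge3$.
\end{rem}

\end{document}
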